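\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage{booktabs}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cT}{\mathcal{T}}

\title{Encoding Unrooted Orchard and Cuttable Networks:\\ Quarnets, Distances, and Quartets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Rooted tree-child and orchard networks can be arbitrarily complex, and yet they are determined by their subnetworks on three leaves. In search of a similarly well-behaved class of unrooted networks, van Iersel, Jones, Linz, and Zeh introduced $q$-cuttable networks. They asked whether, for some $q$, these networks are encoded by inter-taxon distances, by quartets, or by quarnets. We answer all three parts of this question. Our main result is that quarnets encode every unrooted binary orchard network, and hence every tree-child-orientable network. Under the usual assumption that each blob meets at least three cut-edges, they also encode every $q$-cuttable network for every $q\geq 1$. There is no restriction on the level, the competing network need not belong to any of these classes, and the network can be reconstructed in polynomial time. For shortest distances, no constant $q$ suffices, but a very slowly growing one does: the least $q$ for which they encode all $q$-cuttable networks on $n$ leaves is $\Theta(\log\log n)$. Lastly, quartets fail to encode $q$-cuttable networks for every $q$, already at level~$6$.
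\end{abstract}

\section{Introduction}

A phylogenetic network on many taxa is usually assembled from information about a few taxa at a time, such as pairwise distances, trees on four leaves (\emph{quartets}), or networks on three or four leaves (\emph{trinets} and \emph{quarnets}). Such a method can only be consistent if this information \emph{encodes} the network, that is, if no other network produces the same information. Unrooted trees are encoded by their distances and by their quartets~\cite{SS}. A basic question about any class of networks is whether it inherits a property of this kind.

For rooted networks, there are positive answers that hold however complex the blobs of the network are. Trinets encode tree-child networks~\cite{IM14} and, more generally, orchard networks~\cite{ST}. Tree-child networks are also essentially determined by the multisets of path lengths between their leaves~\cite{BS}. These results are among the main reasons for the prominence of both classes.

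Most results for unrooted networks require a small level. Van Iersel and Moulton~\cite{IM18} showed that level-$3$ networks can be reconstructed from their quarnets. In the related semi-directed setting, quarnets encode the networks of level $2$ but not those of level $3$~\cite{HIJMV}. Level-$1$ networks can be built from their quartets~\cite{GBP,KP}. Shortest distances encode level-$1$ networks but not level-$2$ networks~\cite{IMM}, and they encode networks of any level that have a leaf on every side of their generator~\cite{HIJJMM}. Some restriction is necessary even for quarnets. Erd\H{o}s et al.~\cite{EIJ} constructed non-isomorphic networks with arbitrarily many leaves that become isomorphic when any one leaf is removed. Although a quarnet can retain much of a blob, the symmetries of what it retains may conceal how different quarnets fit together.

Recently, van Iersel et al.~\cite{IJLZ} proposed \emph{$q$-cuttable} networks as an unrooted counterpart of tree-child networks. In these networks, every cycle has $q$ consecutive vertices that meet cut-edges. They showed that membership can be tested efficiently, whereas this is NP-hard for tree-child-orientable networks, and that \textsc{Tree Containment} is tractable for $q\geq 3$. They left open whether $q$-cuttable networks are, for some $q$, encoded by distances, quartets, or quarnets.

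In the first half of this paper, we prove an unrooted analogue of the theorems in~\cite{IM14,ST}. We define \emph{weakly cuttable} networks, which can be recognized in polynomial time and include all $q$-cuttable, all tree-child-orientable, and all orchard networks. Among the networks in which every blob meets at least three cut-edges, we show that each weakly cuttable network is encoded by its quarnets and can be reconstructed from them in polynomial time (Theorem~\ref{t:quarnets}). To our knowledge, this is the first such result for any standard class of unrooted networks of unbounded level. The proof does not try to align the quarnets with each other. It counts walks inside each quarnet, and then propagates these counts through the network by zero forcing. Zero forcing has been used in this way to identify the weights of a known graph~\cite{BM,WTC}; see~\cite{BILL} for related work on recovering an unknown graph from boundary observations.

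In the second half, we turn to distances and quartets. Shortest distances encode all $q$-cuttable networks on $n$ leaves if $q\geq 16\log\log n+52$, and they do not if $q\leq(\log\log n-16)/11$ (Theorem~\ref{t:distances}). The upper bound uses a version of Haagerup's inequality~\cite{Haa} for trees. For quartets, the two paths theorem~\cite{Sey,Tho} yields a counterexample with $10q$ leaves for every $q$ (Theorem~\ref{t:quartets}).

\section{Preliminaries}

This section fixes our terminology, which largely follows~\cite{IJLZ,IM18}. The set $X$ is finite with $|X|\geq 2$, and logarithms have base $2$. An edge \emph{leaves} a vertex set if exactly one of its ends is in the set.

\paragraph{Phylogenetic networks.}
A \emph{network} $U$ on $X$ is a connected simple graph in which every vertex has degree $1$ or $3$ and whose set of degree-$1$ vertices, or \emph{leaves}, is $X$. Thus all networks are unrooted and binary. Isomorphisms, denoted by $\cong$, always preserve labels. A \emph{blob} is a maximal connected subgraph with at least two vertices and no cut-edge. Blobs are vertex-disjoint, and each vertex of a blob meets at most one cut-edge. The \emph{level} of $U$ is the largest cycle rank of a blob.

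We call $U$ \emph{proper} if every blob meets at least three cut-edges. In this case, contracting each blob gives a tree $T(U)$ with leaf set $X$ and no degree-$2$ vertex. In~\cite{IM18,EIJ}, being proper is part of the definition of a network.

Suppose that $\{t_1,t_2\}$ is an edge of a graph, that $r_1,r_2$ are the other neighbors of $t_1$, that $r_3,r_4$ are the other neighbors of $t_2$, and that these four vertices are distinct. An \emph{interchange} across $\{t_1,t_2\}$ replaces $\{t_1,r_2\}$ and $\{t_2,r_3\}$ with $\{t_1,r_3\}$ and $\{t_2,r_2\}$.

\paragraph{Substructures.}
For $Y\subseteq X$ with $|Y|=4$, the \emph{quarnet} $U|_Y$ is obtained from $U$ by applying the following operations for as long as possible~\cite{IM18}:
\begin{enumerate}[(R1)]
\item delete a degree-$1$ vertex that is not in $Y$,
\item suppress a degree-$2$ vertex,
\item replace two parallel edges with a single edge, and
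\item contract a blob that meets at most two cut-edges.
\end{enumerate}
Because of (R4), a blob with fewer than three cut-edges is erased from every quarnet. This is why the results on quarnets concern proper networks.

The \emph{distance} $d_U(u,v)$ is the number of edges of a shortest path between $u$ and $v$. Two networks on $X$ \emph{have the same distances} if these numbers agree for all $u,v\in X$. For distinct $a,b,c,d\in X$, the \emph{quartet} $ab|cd$ is the binary tree on these leaves with an edge that separates $a,b$ from $c,d$. It is \emph{displayed} by $U$ if $U$ contains a subdivision of it. As $U$ is connected, this holds precisely if $U$ has vertex-disjoint paths from $a$ to $b$ and from $c$ to $d$.

\paragraph{Classes of networks.}
For $q\geq 1$, a network is \emph{$q$-cuttable} if every cycle has $q$ consecutive vertices that each meet a cut-edge. A network is an \emph{orchard network} if it can be turned into a single edge by a sequence of the following reductions:
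\begin{enumerate}[(i)]
\item if two leaves have a common neighbor, delete one of them and suppress this neighbor;
\item if the neighbors of two leaves are joined by an edge of a cycle, delete this edge and suppress its ends.
\end{enumerate}
A network is \emph{tree-child-orientable} if one can subdivide an edge with a root and direct all edges so as to obtain a rooted tree-child network. Rooted tree-child networks are rooted orchard networks, so every tree-child-orientable network is an orchard network by~\cite[Theorem~2.1]{DIJMZ}. Furthermore, every $2$-cuttable network is tree-child-orientable~\cite{IJLZ}.

\section{Weakly cuttable networks}\label{sec:class}

In this section, we define the class to which our main theorem applies. We use a notion from the theory of zero forcing~\cite{BFH}. A \emph{fort} of a graph is a non-empty vertex set $F$ such that no vertex outside $F$ has exactly one neighbor in $F$. We say that $F$ \emph{surrounds} a cycle if each vertex of the cycle is in $F$ or has a neighbor in $F$. A vertex of a network is \emph{bare} if it meets no cut-edge, and a cycle or fort is \emph{bare} if all of its vertices are.

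\begin{definition}
A network is \emph{weakly cuttable} if no bare fort surrounds a bare cycle.
\end{definition}

\begin{lemma}\label{l:two-edges}
Let $W$ be a non-empty set of bare vertices of a network. If exactly two edges leave $W$, then some bare fort surrounds a bare cycle.
\end{lemma}

\begin{proof}
We may assume that $W$ is minimal. Let $u$ and $u'$ be the ends in $W$ of the two edges. Then $u\neq u'$, since otherwise the third edge at $u$ is a cut-edge. If $u$ and $u'$ are adjacent, then $W\setminus\{u,u'\}$ is non-empty because the network is simple, and exactly two edges leave it. This contradicts minimality. Hence, each of $u$ and $u'$ has two neighbors in $F=W\setminus\{u,u'\}$, and so $F$ is a bare fort. Every vertex of $W$ has at least two neighbors in $W$. Thus $W$ contains a cycle, and $F$ surrounds it.
\end{proof}

\begin{proposition}\label{p:classes}
Every $q$-cuttable network with $q\geq 1$ is weakly cuttable. Every orchard network is weakly cuttable and proper.
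\end{proposition}

\begin{proof}
A $q$-cuttable network has no bare cycle. Now let $U$ be an orchard network, and assume that it has a fort $F$ without leaves. No neighbor of a leaf is in $F$. A vertex that is suppressed by a reduction therefore lies outside $F$ and has two neighbors outside $F$, and so its third neighbor is outside $F$ as well. Hence, the reduction changes no edge with an end in $F$, and $F$ is a fort without leaves in the reduced network. We eventually obtain such a fort in a single edge, which is impossible. Thus $U$ has no bare fort and is weakly cuttable.

Assume that a blob of $U$ has at most two vertices that are not bare. If there are two and they are adjacent, then Lemma~\ref{l:two-edges} applies to the bare vertices of the blob. Otherwise, the bare vertices of the blob form a fort. In both cases, $U$ has a bare fort; a contradiction.
\end{proof}

Recognition is NP-hard for orchard networks~\cite{DIJMZ} and for tree-child-orientable networks~\cite{IJLZ}. For the larger class, it is easy.

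\begin{proposition}\label{p:recognize}
It can be decided in polynomial time if a network is weakly cuttable.
\end{proposition}

\begin{proof}
Start with the set $F$ of all bare vertices. While some vertex outside $F$ has exactly one neighbor in $F$, remove this neighbor from $F$. No vertex of a bare fort is ever removed, and the final set $F$ is empty or a fort. Hence, the network is weakly cuttable precisely if the bare vertices that are in $F$ or adjacent to $F$ induce a forest.
\end{proof}

\section{Quarnets encode weakly cuttable networks}\label{sec:quarnets}

In this section, we establish our main result.

\begin{theorem}\label{t:quarnets}
Let $U$ and $U'$ be proper networks on $X$ with $|X|\geq 4$, and suppose that $U$ is weakly cuttable. If $U|_Y\cong U'|_Y$ for all $Y\subseteq X$ with $|Y|=4$, then $U\cong U'$. Moreover, $U$ can be constructed from its quarnets in time polynomial in their total size.
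\end{theorem}

Together with Proposition~\ref{p:classes}, this gives the next corollary.

\begin{corollary}\label{c:quarnets}
Among all proper networks with at least four leaves, quarnets encode every orchard network, every tree-child-orientable network, every $q$-cuttable network with $q\geq 2$, and every proper $1$-cuttable network.
\end{corollary}

Four leaves are necessary, even for trees. The proof proceeds as follows. Section~\ref{sec:walks} shows how to recover a graph from numbers of walks. Section~\ref{sec:decomp} splits a blob along its $2$-edge-cuts into pieces that are visible in quarnets. Two pieces can be glued together in two ways, and Section~\ref{sec:flips} shows that two leaves on each side detect the correct way whenever it matters. Section~\ref{sec:reconstruct} combines these results.

\subsection{Counting walks}\label{sec:walks}

Let $G$ be a simple graph with adjacency matrix $A$. For $P,Q\subseteq V(G)$ with characteristic vectors $\chi_P$ and $\chi_Q$, let
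\[
w_k(P,Q)=\chi_P^{\top}A^k\chi_Q
\]
be the number of walks of length $k$ from $P$ to $Q$. A finite family $(P_i)_{i\in I}$ of vertex sets is \emph{forcing} if every fort of $G$ meets some $P_i$ in exactly one vertex. The next lemma adapts the propagation argument of~\cite{BM,WTC} to a graph that is not known in advance.

\begin{lemma}\label{l:walks}
Let $G$ and $G'$ be connected simple graphs. Let $(P_i)_{i\in I}$ be a forcing family in $G$, and let $(P'_i)_{i\in I}$ be a family of vertex sets of $G'$ such that
\begin{equation}\label{e:walks}
w_k(P_i,P_j)=w_k(P'_i,P'_j)\qquad\text{for all }i,j\in I\text{ and }k\geq 0.
\end{equation}
Then some isomorphism from $G$ to $G'$ maps each $P_i$ to $P'_i$. Moreover, $G$ and the sets $P_i$ can be constructed, up to isomorphism, in polynomial time from the numbers $w_k(P_i,P_j)$ with $k\leq 2|V(G)|+2$.
\end{lemma}

\begin{proof}
Let $S$ be the set of all vertices $v$ such that $\{v\}=P_i$ for some $i$. The case $k=0$ of~\eqref{e:walks} says that $|P_i\cap P_j|=|P'_i\cap P'_j|$. Hence, there is an injection $f\colon S\to V(G')$ with $P'_i=\{f(v)\}$ whenever $P_i=\{v\}$, and we have $v\in P_j$ if and only if $f(v)\in P'_j$. By the cases $k=1$ and $k=2$, the map $f$ preserves adjacency, non-adjacency, and degrees.

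Suppose that $F=V(G)\setminus S$ is non-empty. If $F$ is not a fort, then some $u\in S$ has exactly one neighbor $v$ in $F$. If $F$ is a fort, then some $P_i$ contains exactly one vertex $v$ of $F$. Writing $N(u)$ for the set of neighbors of $u$, we have, respectively,
\[
\chi_{\{v\}}=A\chi_{\{u\}}-\sum_{z\in N(u)\cap S}\chi_{\{z\}}
\qquad\text{or}\qquad
\chi_{\{v\}}=\chi_{P_i}-\sum_{z\in P_i\cap S}\chi_{\{z\}}.
\]
By the properties of $f$, the corresponding expression in $G'$ equals $\chi_{\{v'\}}$ for a vertex $v'\notin f(S)$. Add $\{v\}$ and $\{v'\}$ to the two families. Since $A$ is symmetric, substituting the displayed expression writes each new number of walks as a linear combination of old ones, with the same coefficients in both graphs. Thus~\eqref{e:walks} still holds.

We repeat this step until $S=V(G)$. As $f$ preserves adjacency and degrees, no edge of $G'$ leaves $f(S)$. Since $G'$ is connected, $f$ is the required isomorphism.

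For the last statement, note that an applicable step can be found from the numbers with $k\leq 2$. There are at most $|V(G)|$ steps, and each reduces the range of available values of $k$ by at most two. At the end, the numbers with $k\leq 1$ describe $G$ and the sets $P_i$.
\end{proof}

\subsection{Decomposing a blob}\label{sec:decomp}

A \emph{marked graph} on a set $Z$ with $|Z|\geq 2$ is a connected loopless multigraph $M$ without cut-edges in which every vertex has degree $2$ or $3$ and whose set of degree-$2$ vertices, or \emph{marks}, is $Z$. A blob of a proper network is a marked graph whose marks are the vertices that are not bare.

Call two vertices of $M$ \emph{equivalent} if they cannot be separated by deleting two edges. We use the following standard facts about the equivalence classes~\cite{DKL,Din}.
\begin{enumerate}[(D1)]
\item Contracting each class to a vertex and deleting loops gives a cactus, that is, a connected multigraph in which each edge lies on exactly one cycle. We call these cycles \emph{rings}.
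\item Each mark is a class by itself and lies on one ring. For any other class, take the subgraph that it induces and, for each ring through the class, add a \emph{virtual edge} between the two vertices at which the ring meets the class. The result is a $3$-edge-connected cubic multigraph, which we call a \emph{piece}.
\end{enumerate}
A piece is either simple or a \emph{theta}, which consists of two vertices and three parallel edges. Edges of a piece that are not virtual are \emph{real}. Let $\cT(M)$ be the tree whose nodes are the marks, pieces, and rings of $M$, where each ring is adjacent to the marks and pieces on it. We call $M$ \emph{lean} if every leaf of $\cT(M)$ is a mark.

Let $\{s,t\}$ be an edge of $\cT(M)$. The vertices of the marks and pieces on the $t$-side of this edge induce a connected subgraph of $M$, and exactly two edges leave it. This subgraph, together with the two edges regarded as dangling half-edges, is the \emph{branch} $W(s,t)$. The half-edges are its \emph{ports}. If $e$ is the virtual edge of a piece $K$ that belongs to a ring $t$, we write $W_e$ for $W(K,t)$. The ports of $W_e$ correspond to the ends of $e$.

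To \emph{bypass} a branch is to delete it and join its two outside neighbors by an edge. This does not change which of the remaining vertices are equivalent. For $Y\subseteq Z$ with $|Y|\geq 2$, let $\cT_Y$ be the minimal subtree of $\cT(M)$ that contains $Y$. Obtain $M[Y]$ from $M$ by bypassing, one after the other, all branches $W(s,t)$ with $s$ in $\cT_Y$ and $t$ not in $\cT_Y$. Then $M[Y]$ is a lean marked graph on $Y$ with $\cT(M[Y])=\cT_Y$. Its pieces are the pieces of $M$ in $\cT_Y$, except that some virtual edges have become real. Note that $M[Y][Y']=M[Y']$ for $Y'\subseteq Y$.

For a non-empty set $Y$ of marks of a branch $W$, let $W[Y]$ be the branch of $M[Y\cup\{z\}]$ that corresponds to $W$, where $z$ is any mark outside $W$. We identify its ports with those of $W$. Isomorphisms of branches fix marks and map ports to ports. As the construction is canonical, an isomorphism from $W$ to $W'$ induces one from $W[Y]$ to $W'[Y]$ with the same action on the ports.

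\subsection{Flips}\label{sec:flips}

A \emph{flip} of a branch $W$ is an automorphism of $W$ that exchanges its ports. If $W$ has a flip, then it is \emph{reversible}. For example, a branch that consists of a single mark is reversible. A non-empty set $Y$ of marks of $W$ \emph{orients} $W$ if $W[Y]$ has no flip, in which case $W$ is not reversible. We make the following assumption until the end of the proof of Proposition~\ref{p:blob}.

\medskip
\noindent\textbf{(A1)} The marked graph $M$ on $Z$ is a blob of a proper weakly cuttable network.
\medskip

\noindent Thus $M$ is simple and $|Z|\geq 3$. By Lemma~\ref{l:two-edges}, no piece is a leaf of $\cT(M)$. Hence, $M$ is lean and every branch contains a mark.

Let $K$ be a simple piece of $M$, and let $E$ be a set of virtual edges of $K$. The \emph{probes for $E$} are the following vertex sets of $K$:
\begin{enumerate}[(P1)]
\item the set $\{a,b\}$, for each virtual edge $\{a,b\}$,
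\item the set $\{a\}$, for each edge in $E$ and each of its ends $a$, and
\item the set $\{a\}$, for each pair of virtual edges with a common end $a$.
\end{enumerate}

\begin{lemma}\label{l:probes}
If $W_e$ is reversible for every virtual edge $e\notin E$ of $K$, then the probes for $E$ form a forcing family in $K$.
\end{lemma}

\begin{proof}
Assume that a fort $F$ of $K$ meets no probe in exactly one vertex. Then every virtual edge has zero or two ends in $F$, no edge in $E$ has an end in $F$, and every vertex of $F$ meets at least two real edges. For each virtual edge $e$ with both ends in $F$, choose a flip $\sigma_e$ of $W_e$. Let $F^*$ consist of $F$ and all vertices that are moved by one of these flips. Since flips fix marks, $F^*$ contains no mark.

We show that $F^*$ is a fort of $M$. Let $v\notin F^*$. If $v$ is in $K$, then the virtual edges at $v$ have no end in $F$, and so the neighbors of $v$ in $F^*$ are exactly its neighbors in $F$ with respect to $K$. If $v$ is in $W_e$ and $e$ has no end in $F$, then $v$ has no neighbor in $F^*$. Lastly, suppose that $v$ is in $W_e$ and $e$ has both ends in $F$, so that $\sigma_e$ fixes $v$. If $v$ meets a port, then it meets both ports and has two neighbors in $F$. Otherwise, $\sigma_e$ permutes the neighbors of $v$ and cannot move exactly one of them. Hence, $F^*$ is a fort of $M$, and therefore a bare fort of the network.

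Now consider the subgraph of $K$ formed by the real edges with at least one end in $F$. Each vertex of $F$ has degree at least two in this subgraph. So does each of its other vertices, because $F$ is a fort of $K$ and all edges that leave $F$ are real. The subgraph therefore contains a cycle. This is a bare cycle that is surrounded by $F^*$, contradicting (A1).
\end{proof}

The next lemma shows that any asymmetry between the ports of a branch is witnessed by two marks.

\begin{lemma}\label{l:flip}
Every branch of $M$ is reversible or is oriented by a set of at most two marks.
\end{lemma}

\begin{proof}
Let $W=W(s,t)$. The proof is by induction on the number of nodes on the $t$-side of $\{s,t\}$. If $t$ is a mark, then $W$ is reversible.

Suppose that $t$ is a ring. If $t$ has only one neighbor $t'$ besides $s$, then $W=W(t,t')$ and the induction hypothesis applies. Otherwise, choose marks $x$ and $y$ in the branches at two different neighbors of $t$ other than $s$. Then $W[\{x,y\}]$ has a cut-edge with $x$ and one port on one side, and $y$ and the other port on the other side. A flip would map it to a cut-edge that pairs $x$ and $y$ with the ports in the opposite way. Two cut-edges of a connected graph cannot induce crossing partitions, and so $\{x,y\}$ orients $W$.

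Now suppose that $t$ is a piece $K$ and that no set of at most two marks orients $W$. Let $e=\{u,u'\}$ be the virtual edge of $K$ that belongs to $s$. Let $E$ consist of $e$ and all other virtual edges $f$ for which $W_f$ is not reversible. By induction, for each $f\in E\setminus\{e\}$, some set $Y_f$ of at most two marks orients $W_f$. It suffices to find an automorphism of $K$ that exchanges $u$ and $u'$, maps each virtual edge to itself, and fixes both ends of each edge in $E\setminus\{e\}$. Indeed, such an automorphism extends to a flip of $W$: for $f\neq e$, we act on $W_f$ by a flip if the ends of $f$ are exchanged, and by the identity otherwise.

For each set $Y$ of one or two marks of $W$, a flip of $W[Y]$ induces an automorphism $\alpha_Y$ of $K$. It exchanges $u$ and $u'$. It maps $f$ to itself if $W_f$ contains a mark in $Y$, and it fixes both ends of $f$ if $f\in E\setminus\{e\}$ and $Y=Y_f$. If $K$ is a theta, it follows that $E=\{e\}$, and the required automorphism exists.

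So let $K$ be simple, and consider the probes for $E$. Apart from the two probes $\{u\}$ and $\{u'\}$ of type (P2) that come from $e$, every probe $P$ is mapped to itself by some $\alpha_Y$. For a probe of type (P2) that comes from $f$, take $Y=Y_f$. For $P=\{u,u'\}$, take any $Y$. For any other probe, take one mark from $W_f$ for each virtual edge $f\neq e$ in its definition. Hence, $w_k(\{u\},P)=w_k(\{u'\},P)$ for all $k$, and also $w_k(\{u\},\{u\})=w_k(\{u'\},\{u'\})$. In other words,~\eqref{e:walks} holds for the family of probes and the family obtained from it by exchanging $\{u\}$ and $\{u'\}$. Lemmas~\ref{l:walks} and~\ref{l:probes} now give the required automorphism.
\end{proof}

\subsection{Reconstruction}\label{sec:reconstruct}

We first reconstruct a single blob.

\begin{proposition}\label{p:blob}
Let $M'$ be a lean marked graph on $Z$ such that $M[Y]\cong M'[Y]$ for all $Y\subseteq Z$ with $2\leq|Y|\leq 4$. Then $M\cong M'$. Moreover, $M$ can be constructed from these graphs $M[Y]$ in polynomial time.
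\end{proposition}

\begin{proof}
The trees $\cT(M)$ and $\cT(M')$ both have leaf set $Z$. The sets $Y$ of size two show that they have the same leaf-to-leaf distances, and so we may identify them~\cite{SS}. Every isomorphism from $M[Y]$ to $M'[Y]$ then induces the identity on $\cT_Y$, because it fixes the leaves of this tree. In particular, corresponding nodes have the same type, and corresponding pieces are isomorphic as multigraphs. We denote the counterpart in $M'$ of a branch $W$ or piece $K$ by $W'$ or $K'$.

For each non-reversible branch $W$ of $M$, use Lemma~\ref{l:flip} to fix a set $Y_W$ of at most two marks that orients $W$. We have $W[Y_W]\cong W'[Y_W]$. As $W[Y_W]$ has no flip, all isomorphisms between these two branches induce the same bijection $\beta_W$ between the ports. Call a bijection between the ports of a branch $W$ and those of $W'$ \emph{admissible} if $W$ is reversible or the bijection is $\beta_W$.

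\emph{Pieces.} We claim that, for every piece $K$, there is an isomorphism from $K$ to $K'$ that maps each virtual edge $e$ to its counterpart and induces an admissible bijection for $W_e$. Let $E$ be the set of virtual edges whose branches are not reversible.

Suppose that $K$ is a theta. For $e,f\in E$, an isomorphism from $M[Y]$ to $M'[Y]$ with $Y=Y_{W_e}\cup Y_{W_f}$ shows that $\beta_{W_e}$ and $\beta_{W_f}$ prescribe the same bijection from $V(K)$ to $V(K')$. The claim follows.

Suppose that $K$ is simple, and consider the probes for $E$. Two virtual edges have a common end in $K$ if and only if their counterparts have one in $K'$, as is seen by choosing one mark from each of the two branches. Hence, every probe has a counterpart in $K'$, where we use $\beta_{W_e}$ for those of type (P2). Assign to each probe a \emph{witness} as follows. For a probe of type (P2) that comes from $e$, this is $Y_{W_e}$. For any other probe, it consists of one mark from the branch of each virtual edge in its definition. Each witness has at most two marks.

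Given two probes, let $Y$ be the union of their witnesses. If $Y$ lies in a single branch $W_e$, then $|Y|\leq 3$, and we add a mark from another branch at $K$. Now $|Y|\leq 4$ and $K$ is a node of $\cT_Y$. An isomorphism from $M[Y]$ to $M'[Y]$ induces an isomorphism from $K$ to $K'$ that maps both probes to their counterparts. Thus~\eqref{e:walks} holds, and the claim follows from Lemmas~\ref{l:walks} and~\ref{l:probes}.

\emph{Rings.} Let $t$ be a ring with neighbors $s_1,\ldots,s_m$ in $\cT(M)$, where $m\geq 3$, and choose a mark $z_i$ in each $W(t,s_i)$. Up to reversal, the cyclic order of $s_1,\ldots,s_m$ is determined by the cyclic orders of any four of them, and these appear in the graphs $M[\{z_i,z_j,z_k,z_l\}]$. We can therefore direct the ring in $M$ and in $M'$ so that the directed cyclic orders agree. Suppose that $W=W(t,s_i)$ is not reversible. Let $Y=Y_W\cup\{z_j,z_k\}$, where $i$, $j$, and $k$ are distinct. An isomorphism from $M[Y]$ to $M'[Y]$ fixes $s_i$, $s_j$, and $s_k$, and so it preserves the direction of the ring. Hence, for every $W(t,s_i)$, the bijection that matches the incoming ports and the outgoing ports is admissible.

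\emph{Gluing.} Root $\cT(M)$ at a mark $z$. We show by induction from the leaves that $W(s,t)\cong W'(s,t)$ whenever $s$ is the parent of $t$. This is immediate if $t$ is a mark or a ring of length two. Otherwise, the preceding paragraphs match the piece or ring $t$ with its counterpart and prescribe an admissible bijection for the branch $W$ at each child of $t$. By induction, there is an isomorphism from $W$ to $W'$. If $W$ is not reversible, this isomorphism induces $\beta_W$. If $W$ is reversible, we can compose it with a flip if necessary. In both cases, the prescribed bijection is realized, and so the isomorphisms fit together. Applying this with $s=z$ gives $M\cong M'$.

\emph{Algorithm.} Compute $\cT(M)$ from its leaf-to-leaf distances. Isomorphisms of labeled graphs of bounded degree can be found in polynomial time~\cite{Luks}. Hence, for each branch $W$ and each set $Y$ of one or two of its marks, we can test if $W[Y]$ has a flip. By Lemma~\ref{l:flip}, this either shows that $W$ is reversible or provides $Y_W$. In the latter case, name the two ports in one fixed copy of $W[Y_W]$. An isomorphism test transfers these names to any other copy.

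We can now locate any two probes of a simple piece in the graph $M[Y]$ described above and count the walks between them in that piece. Lemma~\ref{l:walks} then constructs the piece together with its virtual edges and the port names at their ends. For thetas and rings, the same information is read off directly. Finally, assemble the branches from the leaves of $\cT(M)$ towards $z$, attaching each non-reversible branch according to its port names and each reversible branch either way round. By the gluing argument, the result is isomorphic to $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:quarnets}]
The tree $T(U|_Y)$ is the restriction of $T(U)$ to $Y$. A tree without degree-$2$ vertices is determined by its restrictions to four leaves and can be built from them in polynomial time~\cite{SS}. We may therefore identify $T(U)$ with $T(U')$. Let $t$ be an internal vertex of this tree, and let $Z$ contain one leaf from each component of $T(U)-t$. Any quarnet with three leaves from $Z$ shows whether $t$ stands for a single vertex or for a blob. In the latter case, let $M$ and $M'$ be the blobs of $U$ and $U'$ at $t$, regarded as marked graphs on $Z$. It suffices to show that $M\cong M'$ and to construct $M$.

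Write $\nu(M)$ for the number of simple pieces of $M$. Let $Y\subseteq Z$ with $2\leq|Y|\leq 4$, and extend $Y$ to a set of four leaves that contains at least three elements of $Z$. In the quarnet of $U$ on this set, the blob $\widehat M$ at $t$ arises from $M$ by operations (R2) and (R3). An application of (R2) bypasses a degree-$2$ vertex that is not in $Y$. An application of (R3) turns a theta that is a leaf of the decomposition tree into two degree-$2$ vertices. Neither operation affects $M[Y]$ or destroys or creates a simple piece. Hence, $\widehat M[Y]=M[Y]$ and $\nu(\widehat M)=\nu(M)$. The same holds for $M'$. Thus $M[Y]$ can be computed from a quarnet, $M[Y]\cong M'[Y]$, and $\nu(M)=\nu(M')$.

By Proposition~\ref{p:blob}, we can construct $M$ in polynomial time, and $M$ is isomorphic to the lean marked graph $M'[Z]$. If $M'$ is not lean, then some piece is a leaf of $\cT(M')$. This piece is not a theta because $M'$ has no parallel edges. But then $\nu(M)=\nu(M'[Z])<\nu(M')$; a contradiction. Hence, $M'=M'[Z]\cong M$.
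\end{proof}

If $|X|\geq 5$, then each quarnet can be computed from a graph obtained from $U$ by removing one leaf. Consequently, the networks in Corollary~\ref{c:quarnets} with at least five leaves are leaf-reconstructible among binary networks, in the sense of~\cite{IM18}.

\section{The threshold for shortest distances}\label{sec:distances}

In this section, we determine, up to a constant factor, how large $q$ must be for distances to encode $q$-cuttable networks.

\begin{theorem}\label{t:distances}
Let $n\geq 4$ and $q\geq 1$ be integers.
\begin{enumerate}[{\rm (i)}]
\item Suppose that $q\geq 16\log\log n+52$. If $U$ is a $q$-cuttable network with at most $n$ leaves, then every network with the same distances as $U$ is isomorphic to $U$.
\item Suppose that $q\leq(\log\log n-16)/11$. Then there are two non-isomorphic $q$-cuttable networks on $n$ leaves that have the same distances.
\end{enumerate}
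\end{theorem}

We prove (i) in Section~\ref{sec:long} and (ii) in Section~\ref{sec:short}.

\subsection{Long chains}\label{sec:long}

Let $U$, $n$, and $q$ be as in Theorem~\ref{t:distances}(i), and suppose that $U$ is not a single edge. Fix a leaf $\rho$. Among the components that avoid $\rho$ after the deletion of a cut-edge, choose a minimal one $D$ that is not a single leaf. Let $p$ be the end in $D$ of this cut-edge. By minimality, $D$ consists of leaves attached either to the single vertex $p$ or to a blob that contains $p$.

The vertices of $D$ other than $p$ that are adjacent to a leaf induce a disjoint union of paths. Let $\ell=\lfloor q/2\rfloor$, and call such a path a \emph{link} if it has at least $\ell$ vertices. Since $U$ is $q$-cuttable, every cycle of $D$ contains a link. Obtain a forest $\Phi$ from $D$ by deleting the edges and internal vertices of all links, and all leaves adjacent to links. In $\Phi$, the vertex $p$ has degree $2$ and all other vertices have degree $1$ or $3$. We call the degree-$1$ vertices of $\Phi$ \emph{terminals}. Each is a leaf of $U$ or an end of a link, so there are at most $n$ of them. No two terminals are adjacent in $\Phi$. Root the component of $\Phi$ that contains $p$ at $p$, and root every other component at a degree-$3$ vertex.

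A pair of terminals is \emph{direct} if no shortest path between them in $U$ contains an edge of a link. The distance of a direct pair in $U$ equals its distance in $\Phi$.

\begin{lemma}\label{l:direct}
Let $v_1$ and $v_2$ be distinct children of a vertex of $\Phi$. Then there is a direct pair $(x,y)$ such that $x$ is in the subtree rooted at $v_1$ and $y$ is in the subtree rooted at $v_2$.
\end{lemma}

\begin{proof}
Let $\lambda=\lceil\log n\rceil$, $L=2\lambda+2$, and $\theta=2^{-1/2}$. Define two matrices indexed by the terminals. Let $A_{xy}=\theta^{d_\Phi(x,y)}$ if $d_\Phi(x,y)\leq L$, and let $J_{xy}=1$ if $x$ and $y$ are the two ends of a link. All other entries are zero. With respect to the Euclidean operator norm, $\|J\|\leq 1$.

We first bound $\|A\|$, following the idea of Haagerup's inequality~\cite{Haa}. Let $S_i(v)$ be the set of terminals that are descendants of $v$ at distance $i$ in $\Phi$. Then $|S_i(v)|\leq\frac32\cdot 2^i$, and for fixed $i$ these sets are pairwise disjoint. For non-negative unit vectors $g$ and $g'$, grouping pairs by their lowest common ancestor gives
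\[
g^{\top}Ag'\leq\sum_{i+j\leq L}\theta^{i+j}\sum_{v}\Big(\sum_{x\in S_i(v)}g_x\Big)\Big(\sum_{y\in S_j(v)}g'_y\Big).
\]
Applying the Cauchy--Schwarz inequality to the two innermost sums and then to the sum over $v$ shows that the latter is at most $\frac32\cdot 2^{(i+j)/2}$. Hence,
\[
\|A\|\leq\tfrac34(L+1)(L+2)\leq a,\qquad\text{where }a=(L+1)^2.
\]
Since $n\geq 4$, we have $L+1\leq 4.5\log n$. Moreover, $\ell-1\geq(q-3)/2\geq 8\log\log n+24.5$. Therefore,
\begin{equation}\label{e:small}
\theta^{\ell-1}a^2\leq 4.5^4\cdot 2^{-12.25}<\tfrac1{10}.
\end{equation}

For a terminal $x$ in the subtree rooted at $v_i$, let $\delta(x)=d_\Phi(x,v_i)$. Every non-terminal vertex of this subtree has two children, so the numbers $2^{-\delta(x)}$ sum to $1$. Let $X_i$ be the set of its terminals with $\delta(x)\leq\lambda$. The other terminals contribute at most $n2^{-\lambda-1}\leq\frac12$ to the sum. Thus the vector $g_i$ with entries $\theta^{\delta(x)}$ on $X_i$ and zero elsewhere satisfies $\frac12\leq\|g_i\|^2\leq 1$.

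Assume that no pair $(x,y)\in X_1\times X_2$ is direct. Then each such pair is joined by a path in $D$ of length at most $\delta(x)+\delta(y)+2\leq L$ that uses an edge of a link. This path consists of $j\geq 1$ entire links that alternate with $j+1$ paths between terminals in $\Phi$, possibly of length zero. Each link has at least $\ell-1$ edges, and so
\[
\theta^{\delta(x)+\delta(y)+2}\leq\sum_{j\geq 1}\theta^{j(\ell-1)}\big(A(JA)^j\big)_{xy}.
\]
Multiply by $\theta^{\delta(x)+\delta(y)}$ and sum over $X_1\times X_2$. Using~\eqref{e:small}, we obtain
\[
\frac18\leq\theta^2\|g_1\|^2\|g_2\|^2\leq\sum_{j\geq 1}\theta^{j(\ell-1)}a^{j+1}\leq\sum_{j\geq 1}10^{-j}=\frac19,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:distances}(i)]
Let $U'$ have the same distances as $U$. We use induction on the number of vertices of $U$. If $U$ is a single edge, then so is $U'$. Otherwise, define $D$ and $\Phi$ as above. We show that $U'$ contains a copy of $D$.

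Two leaves have a common neighbor precisely if their distance is $2$, and they have adjacent neighbors precisely if it is $3$. Hence, $U'$ contains copies of the links with their leaves, and we identify these with the originals. The distances between vertices that are leaves or lie on links are determined by the distances between leaves, so they agree in $U$ and $U'$. A pair $(x,y)$ is direct precisely if
\[
d_U(x,y)<d_U(x,u)+1+d_U(u',y)
\]
for all adjacent vertices $u$ and $u'$ of a link. It follows that the shortest paths between a direct pair also avoid the edges of links in $U'$. They therefore lie in the graph $H$ obtained from $U'$ by deleting the edges and internal vertices of all links, and all leaves adjacent to links. The terminals have degree $1$ in $H$.

We embed $\Phi$ in $H$ from the terminals upwards. Suppose that $S\subseteq V(\Phi)$ contains all terminals and is closed under taking descendants. Suppose also that $f\colon S\to V(H)$ is an injection that fixes the terminals and maps edges to edges. Then each vertex of $f(S)$ meets at most one edge of $H$ outside the image. Let $v\notin S$ have all of its children in $S$, and let $v_1$ and $v_2$ be two of them. The image of the subtree rooted at $v_i$ is joined to the rest of $H$ by a single edge $e_i$, which meets $f(v_i)$.

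Take a direct pair $(x,y)$ as in Lemma~\ref{l:direct}. There is a path of length $d_\Phi(x,v_1)+2+d_\Phi(v_2,y)$ from $x$ to $y$ in $H$. It starts with the image of the path from $x$ to $v_1$ and ends with the image of the path from $v_2$ to $y$. Hence, its two remaining edges are $e_1$ and $e_2$, and they have a common end $w$. As $w$ meets two edges outside the image, $w\notin f(S)$, and we set $f(v)=w$. If $v$ has a third child $v_3$, the same argument for $v_1$ and $v_3$ shows that $w$ is adjacent to $f(v_3)$. Continuing in this way, we embed all of $\Phi$.

Thus $U'$ contains a copy of $D$. All of its vertices except $f(p)$ have their full degree in this copy, so it is attached to the rest of $U'$ by a cut-edge at $f(p)$. Replace $D$ and its copy by a new leaf $z$. For a leaf $x$ in $D$ and any leaf $y$ outside $D$, the distance between $z$ and $y$ is $d_U(x,y)-d_D(x,p)$ in both resulting networks. The network obtained from $U$ is $q$-cuttable and has at most $n$ leaves. By induction, the two smaller networks are isomorphic, and so $U\cong U'$.
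\end{proof}

\subsection{Short chains}\label{sec:short}

To establish (ii), we construct a network that contains a large tree whose center is not needed by any shortest path between leaves.

\begin{proof}[Proof of Theorem~\ref{t:distances}(ii)]
Let $b=5(q+1)$, $m=2^b$, $k=4m$, and $h=kmb$. Regard each vector in $\Omega=\mathbb{F}_2^h$ as a sequence of $k$ \emph{segments}, each of which consists of $m$ \emph{blocks} of $b$ bits. For an ordered basis of $\Omega$, consider the complete binary tree whose vertices at height $i$ are the cosets of the span of the first $i$ basis vectors, and suppress its root. We call the result the \emph{tree of the basis}. Its leaf set is $\Omega$, and two leaves whose difference lies in the span of the first $i$ basis vectors have distance at most $2i$. We construct $U$ in two steps.
\begin{enumerate}
\item \textbf{Layers.} Take disjoint trees $T_0,T_1,\ldots,T_{2k+1}$ of the following bases. For $T_0$, use any basis. For $T_1$, use a basis whose first $mb$ vectors span the space $\Delta$ of vectors with $k$ equal segments. For $1\leq j\leq k$, the bases for $T_{2j}$ and $T_{2j+1}$ start with the unit vectors of segment $j$, listed from left to right and from right to left, respectively. Write $w^i$ for the leaf $w\in\Omega$ of $T_i$.
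\item \textbf{Chains.} For each $w\in\Omega$ and each $i$, join $w^i$ to $w^{i+1}$ by a path with $q$ internal vertices, where superscripts are taken modulo $2k+2$. Attach a new labeled leaf to each of these internal vertices.
\end{enumerate}
Let $\{t_1,t_2\}$ be the edge of $T_0$ that was created by suppressing the root, and obtain $U'$ from $U$ by an interchange across this edge. Every cycle of $U$ or $U'$ contains one of the paths added in the second step, so both networks are $q$-cuttable. An isomorphism from $U$ to $U'$ would fix the internal vertices of these paths, and hence each $w^0$. It would then map $T_0$ to its modified copy while fixing all its leaves, which is impossible. Thus $U\not\cong U'$.

Let $G$ be the graph obtained from either network by deleting $t_1$ and $t_2$. We claim that
\begin{equation}\label{e:detour}
d_G(v^0,w^0)\leq 2h-2\qquad\text{for all }v,w\in\Omega.
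\end{equation}
If $z\in\Delta$ is chosen uniformly at random, then each segment of $v+z-w$ has a zero block with probability $1-(1-1/m)^m>\frac12$. Hence, we can fix $z$ such that at least $k/2$ segments have a zero block.

Starting at $v^0$, visit the layers in cyclic order. In $T_1$, move from $v$ to $v+z$, using at most $2mb$ edges. In $T_{2j}$ and $T_{2j+1}$, change segment $j$ of the current vector to segment $j$ of $w$. This is always possible with at most $2mb$ edges. If the two segments already agree in some block, change the blocks before it in $T_{2j}$ and the blocks after it in $T_{2j+1}$, which takes at most $2(m-1)b$ edges. The walk ends at $w^0$, and its length is at most
\[
(2k+2)(q+1)+2mb+2kmb-kb=2h-(k/2-2)(q+1)\leq 2h-2.
\]
This establishes~\eqref{e:detour}.

Consider a path between two leaves of $U$ or $U'$. If it meets $t_1$ or $t_2$, then it does so within a subpath from some $v^0$ to some $w^0$ that lies in $T_0$ or its modified copy. Such a subpath has length at least $2(h-2)+2$, and by~\eqref{e:detour} it can be replaced with a walk in $G$ that is no longer. Hence, $d_U(x,y)=d_G(x,y)=d_{U'}(x,y)$ for all leaves $x$ and $y$.

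The number of leaves is $n_0=2^h(2k+2)q\leq 2^{2h}$, and $h=4^{b+1}b$. Therefore,
\[
\log\log n_0\leq 3+2b+\log b\leq 11q+16\leq\log\log n.
\]
To obtain exactly $n$ leaves, replace one leaf with the same pendant tree in both networks.
\end{proof}

\section{\boldmath Quartets do not encode $q$-cuttable networks}\label{sec:quartets}

In this section, we show that long chains do not help in the case of quartets.

\begin{theorem}\label{t:quartets}
For every $q\geq 1$, there are two non-isomorphic $q$-cuttable level-$6$ networks on $10q$ leaves that display the same quartets.
\end{theorem}

We use the following consequence of the two paths theorem of Seymour~\cite{Sey} and Thomassen~\cite{Tho}; see also~\cite[Section~3]{MWY}. For a vertex set $A$, let $N(A)$ be the set of vertices outside $A$ that have a neighbor in $A$.

\begin{lemma}\label{l:two-paths}
Let $a,b,c,d$ be distinct vertices of a graph $G$ that has no vertex-disjoint paths from $a$ to $b$ and from $c$ to $d$. Then there are pairwise disjoint sets $A_1,\ldots,A_m\subseteq V(G)\setminus\{a,b,c,d\}$, where $m\geq 0$, such that no edge joins two of these sets, $|N(A_i)|\leq 3$ for each $i$, and deleting each $A_i$ and turning $N(A_i)$ into a clique results in a planar graph.
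\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:quartets}]
Let $K$ be the Petersen graph, and let $\{t_1,t_2\}$ be an edge of a perfect matching whose contraction gives $K_5$. Obtain $K'$ by an interchange across this edge, and let $r_1,\ldots,r_4$ be as in the definition of an interchange. Contracting the same matching in $K'$ also gives $K_5$.

We claim that, in both graphs, at least four edges leave each vertex set $S$ with $2\leq|S|\leq 8$. Since $K$ is cubic and has girth five, this holds in $K$, and at least five edges leave $S$ in $K$ if $3\leq|S|\leq 7$. Sets that do not separate $t_1$ from $t_2$ are left by the same number of edges in both graphs. Hence, for a counterexample $S$ in $K'$, we may assume that $t_1\in S$ and $t_2\notin S$. Then at most four edges leave each of $S\cup\{t_2\}$ and $S\setminus\{t_1\}$, in $K'$ and thus in $K$. One of these sets has between three and seven vertices; a contradiction.

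Obtain $U$ from $K$, and $U'$ from $K'$, by subdividing each of the ten edges that avoid $t_1$ and $t_2$ with $q$ vertices and attaching a leaf to each new vertex, using the same labels in both. These networks have level $6$. The five other edges form a tree, so both networks are $q$-cuttable. Each $r_i$ is the unique common neighbor of two subdividing vertices and would be fixed by an isomorphism. As $r_1$ and $r_2$ have a common neighbor in $U$ but not in $U'$, we have $U\not\cong U'$.

Suppose that $U$ has vertex-disjoint paths from $a$ to $b$ and from $c$ to $d$, where $a,b,c,d$ are distinct leaves. We show that the same holds in $U'$. The converse follows by exchanging the roles of the two networks. If at most one of the paths meets $\{t_1,t_2\}$, it can be rerouted through these two vertices in $U'$. Otherwise, the paths contain four disjoint paths from $\{a,b,c,d\}$ to $\{r_1,\ldots,r_4\}$. These extend to four edge-disjoint paths from $\{a,b,c,d\}$ to $\{t_1,t_2\}$ in $U'$.

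Assume that $U'$ does not display $ab|cd$, and take $A_1,\ldots,A_m$ as in Lemma~\ref{l:two-paths}. The graph $U'$ has a $K_5$-minor in which each of the five branch sets contains two vertices of $K'$. If no branch set is contained in a single $A_i$, then their parts outside $A_1\cup\dots\cup A_m$ form a $K_5$-minor of the planar graph in the lemma. Hence, some $A_i$ contains two vertices of $K'$. Let $W$ consist of $A_i$ and all vertices with at least two neighbors in $A_i$. Then $W$ contains none of $a,b,c,d$. Each vertex of $N(A_i)$ accounts for at most one edge that leaves $W$, so there are at most three such edges. By the claim, $W$ contains at least nine vertices of $K'$.

If $t_1,t_2\in W$, then each of the four edge-disjoint paths contains an edge that leaves $W$, which is impossible. So one of them, say $t_1$, is not in $W$. Its three neighbors are in $W$, and the edges at $t_1$ are the only edges that leave $W$. But then no path joins $a$ to $W$, a final contradiction.
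\end{proof}

\section{Discussion}

We have settled the encoding question of~\cite{IJLZ} for each of the three substructures named there. The table below collects the answers for networks on $n$ leaves.

\begin{center}
{\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\toprule
\textbf{Substructure} & \textbf{\boldmath Encodes proper $q$-cuttable networks} & \textbf{Reference}\\
\midrule
Quarnets & Yes, for all $q\geq 1$; also all orchard networks & Theorem~\ref{t:quarnets}\\
Shortest distances & Once $q$ exceeds a threshold of order $\log\log n$ & Theorem~\ref{t:distances}\\
Quartets & No, not even for $q=n/10$ & Theorem~\ref{t:quartets}\\
\bottomrule
\end{tabular}}
\end{center}

With respect to subnetworks, unrooted cuttable and orchard networks thus behave like rooted tree-child and orchard networks. In particular, the hardness of recognizing the unrooted orchard and tree-child-orientable classes is no obstacle to reconstruction, because both lie in a class that can be recognized and reconstructed in polynomial time.

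Several questions remain. First, what is the leading constant of the threshold in Theorem~\ref{t:distances}? We have not optimized either bound. Second, a quarnet of a network of high level can be large. Is there a summary of bounded size for each quarnet that still encodes $q$-cuttable networks? Third, does Theorem~\ref{t:quarnets} extend to non-binary networks? Lemma~\ref{l:walks} holds for all degrees, but our treatment of flips relies on the network being binary.

\end{document}
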